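\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}

\def\extraspacing{\vspace{3mm}\noindent}
\def\real{\mathbb{R}}
\def\pilot{\mathit{pilot}}
\def\score{\mathit{score}}
\def\key{\mathit{key}}

\begin{document}

\title{A Simple Dynamic Structure\\ for Top-$k$ Range Reporting in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tao's theorem that {\em top-$k$ range reporting} on $n$ points can be
solved with $O(n/B)$ blocks of size $B$, $O(\lg_B n + k/B)$ worst-case I/Os per query, and
$O(\lg_B n)$ amortized I/Os per update. One priority search tree serves all values of $k$ and $B$.
The proof needs no sketches, samples, or bit manipulation, and cites only linear-time selection
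from an array and from a heap.
\end{abstract}

\section{Introduction} \label{sec:intro}

An instance of {\em top-$k$ range reporting} is a set $S$ of $n$ points on the real line. Every
point $e$ has a real number $\score(e)$, and no two points have the same score. We call one point
{\em higher} than another if its score is larger. A query specifies an interval $q = [x_1, x_2]$
and an integer $k \ge 1$, and asks for the $k$ highest points of $S \cap q$ in any order (for all
of them, if there are fewer than $k$). An update inserts or deletes a point.

\extraspacing {\bf Motivation.} The problem models a database query that filters on one attribute
and keeps the best few records according to another, such as a request for the twenty largest
payments made between two dates. In internal memory it has a solution that takes a paragraph to
explain. It is natural to want a similarly direct solution for data on disk.

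\extraspacing {\bf Computation Model.} We work in the external memory model \cite{av88}. The disk
is divided into blocks of $B \ge 2$ words, an I/O transfers one block, and only I/Os are charged.
Space is counted in blocks. As in \cite{t14}, we take $n \ge B$, let the memory hold a
sufficiently large constant number of blocks, and write $\lg_b x$ for $\max\{1, \log_b x\}$. A
coordinate, a score, or an address fits in a word. Bounds are worst-case unless they are called
amortized.

\subsection{Previous Work} \label{sec:intro-pre}

In internal memory, McCreight's priority search tree \cite{m85} and Frederickson's heap selection
\cite{f93} together give $O(\lg n + k)$ query time and $O(\lg n)$ update time. Arge, Samoladas and
Vitter \cite{asv99} externalized the priority search tree for {\em 3-sided queries}, which report
the points of $q$ above a given score. For top-$k$ queries, Afshani, Brodal and Zeh \cite{abz11}
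attained linear space and $O(\lg_B n + k/B)$ query I/Os on a static set. Sheng and Tao \cite{st12}
added updates at an amortized cost of $O(\lg_B^2 n)$.

Tao \cite{t14} lowered the update cost to $O(\lg_B n)$. His proof combines three structures, for
different ranges of $k$ and $B$: a binary priority search tree with a token-based amortization,
the structure of \cite{st12}, and a structure built from bit-packed rank sketches and approximate
selection from a union of sets.

The closest work, and the simplest deterministic approach that we know of, is due to Brodal
\cite{b16}. He adds update buffers to the tree of \cite{asv99}. His updates are faster than Tao's
and ours, at $O(\frac{1}{\epsilon B^{1-\epsilon}} \lg_B n)$ amortized I/Os, but his query bound
is amortized too. To answer a top-$k$ query, he equips every node with a sampling structure, runs
heap selection on sampled scores to get a threshold of approximately the right rank, and then
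executes a 3-sided query on the tree. Rahul and Tao \cite{rt22} gave a general randomized
reduction for top-$k$ problems, whose bounds hold in expectation.

\subsection{Our Results} \label{sec:intro-ours}

We reprove the main theorem of \cite{t14} in full:

\begin{theorem} \label{thm:main}
Top-$k$ range reporting admits a deterministic structure that occupies $O(n/B)$ blocks, answers
every query in $O(\lg_B n + k/B)$ I/Os, and handles each insertion or deletion in $O(\lg_B n)$
amortized I/Os.
\end{theorem}

The simplification comes from using heap selection to find {\em where} the answer is stored,
instead of using it to estimate the $k$-th score. With one key per node, it returns
$O(\lg_B n + k/B)$ nodes whose children hold the whole answer. These children may hold far too
many points to read, but we never have to count them or to search the tree again. What is left is
a query on a list of unrelated small sets. Each small set is stored by a sweep that splits
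intervals at medians. The heights of the splits already count points accurately enough, so one
ordinary selection among them tells us which blocks to read.

Compared with \cite{t14}, this removes the case analysis, the sketches, the bit packing, the
tokens, and the dependence on \cite{st12}. Compared with \cite{b16}, it removes the buffers that
carry updates down the tree. It also removes what his query would still need without those
buffers: the sampling structures, the analysis of a threshold's rank across the tree, and the
separate 3-sided query.

The building blocks are not ours. A tree with $B$ points per node and a periodically rebuilt
structure on the children of each node comes from \cite{asv99}. We use the fanout $\sqrt{B}$ and
the split-only rebalancing of \cite{b16}. Heap selection on the lowest points of the nodes, and
the term ``pilot set'', appear in \cite{t14} for a binary tree. The sweep is the standard shallow
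cutting for 3-sided ranges (see J{\o}rgensen and Larsen \cite{jl11}), and a merging sweep serves
for 3-sided queries in \cite{asv99}. Our contribution is the two-step query and its analysis.

\section{A Structure for All Values of \boldmath$k$} \label{sec:main}

This section establishes Theorem~\ref{thm:main}, leaving one lemma to Section~\ref{sec:small}.
Throughout, $f = \lceil \sqrt{B} \rceil \ge 2$.

\subsection{Three Selection Tools} \label{sec:main-tools}

The first two tools are classical, and are the only results that we use without proof.

\begin{fact}[\cite{bfprt73}, implemented with scans] \label{fact:select}
The $t$ largest of $N$ values in an array can be found deterministically in $O(1 + N/B)$ I/Os.
\end{fact}

\begin{fact}[\cite{f93}; see \cite{kkzz19} for a short proof] \label{fact:heap}
Consider a binary tree in which no node has a larger key than its parent. Starting from the root,
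one can deterministically find $t$ nodes with the largest keys (all nodes, if there are fewer than
$t$) using $O(t)$ time and $O(t)$ requests for the key or the children of a node already
reached.\footnote{Equal keys can be ordered by depth and then by node identifier, and missing
children can be replaced with dummies of key $-\infty$.}
\end{fact}

If each request takes $O(1)$ I/Os, Fact~\ref{fact:heap} costs $O(t)$ I/Os, even when every step of
the algorithm accesses the disk.

The third tool solves the {\em small-set problem}. Call a set of points {\em small} if its size is
at most $2fB$.

\begin{lemma} \label{lmm:small}
A small set $L$ can be kept in a structure of $O(1 + |L|/B)$ blocks that is built in $O(B)$ I/Os
and updated in $O(1)$ amortized I/Os. Given the structures of $r \ge 1$ disjoint small sets
$L_1, \ldots, L_r$ (with all scores distinct), any interval $q$, and an integer $k \ge 1$, the $k$
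highest points of $(L_1 \cup \cdots \cup L_r) \cap q$, or all of them if there are fewer, can be
reported in $O(r + k/B)$ I/Os.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}} \label{sec:main-proof}

{\bf Structure.} We keep a tree $T$ with all leaves at level 0 and the root at level $h \ge 1$.
Every internal node has fewer than $2f$ children. Each node $v$ has a {\em slab} $\sigma(v)$,
which is an interval of the form $[a, b)$, possibly unbounded. The slab of the root is $\real$,
and the slab of an internal node is partitioned by those of its children.

The points of $S$ are divided among the non-root nodes. Such a node $v$ holds a {\em pilot set}
$\pilot(v) \subseteq \sigma(v)$ of at most $B$ points, and is {\em full} if it holds exactly $B$.
A point is {\em below} $v$ if a proper descendant of $v$ holds it. We maintain the following at
every non-root node $v$:

\begin{quote}
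{\bf Invariant.} If a point $e$ is below $v$, then $v$ is full and all points of $\pilot(v)$ are
higher than $e$.
\end{quote}

For an internal node $u$, let $L(u)$ be the union of the pilot sets of its children. The sets
$L(u)$ are small, and they partition $S$. We store $L(u)$ in a structure of Lemma~\ref{lmm:small}.
In addition, $u$ has a {\em directory} of $O(1)$ blocks. It lists the address and slab of each
child and, if the child is full, the lowest score in its pilot set.

\extraspacing {\bf Query.} Call a node {\em inner} if its slab is contained in $q$, and {\em
boundary} if its slab meets $q$ but is not contained in $q$. The root is a boundary node. The slab
of a boundary node contains $x_1$ or $x_2$, so at most $2h$ internal nodes are boundary nodes. An
internal node $u$ is a {\em candidate} if it is a boundary node or a full inner node. Its key is
\[
\key(u) =
\begin{cases}
+\infty & \text{if $u$ is a boundary node,} \\
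\text{the lowest score in $\pilot(u)$} & \text{otherwise.}
\end{cases}
\]
Set $t = \lceil k/B \rceil + 2h$. The query has two steps.
\begin{enumerate}
\item Find a set $U$ of $t$ candidates with the largest keys (all candidates, if there are fewer).
\item Apply Lemma~\ref{lmm:small} to the sets $L(u)$ with $u \in U$, and return its output.
\end{enumerate}

\begin{lemma} \label{lmm:query}
Every point of the answer lies in $L(u)$ for some $u \in U$.
\end{lemma}

\begin{proof}
Take a point $e \in L(u) \cap q$ with $u \notin U$. All boundary candidates belong to $U$, so $u$
is inner. Since $e$ is below $u$, the invariant says that $u$ is full and $\key(u) > \score(e)$.
Thus $u$ is a candidate that Step 1 passed over. It follows that $U$ has $t$ members, all with
keys at least $\key(u)$, and at least $\lceil k/B \rceil$ of them are full inner nodes. Their
pilot sets contain at least $k$ points, all in $q$ and all higher than $e$. Hence $e$ is not in
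the answer.
\end{proof}

So the output is correct. Step 2 takes $O(t + k/B) = O(t)$ I/Os.

For Step 1, note that the parent of a non-root candidate $v$ is a candidate whose key is at least
$\key(v)$. This is clear if the parent is a boundary node. Otherwise both nodes are inner, $v$ is
full, and the invariant at the parent gives the claim. Now order the candidate children of every
candidate by non-increasing key, with ties going left to right. Link each candidate to its first
child and its next sibling in this order. This turns the candidates into a binary tree that meets
the condition of Fact~\ref{fact:heap}. We do not build this tree. We name a non-root candidate by
its own address and its parent's, and their two directories reveal its key and both links in
$O(1)$ I/Os. Therefore Step 1 also takes $O(t)$ I/Os, and the query costs $O(h + k/B)$ in total.

\extraspacing {\bf Insertion.} From here on, whenever a point enters or leaves $\pilot(v)$, we
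also update the directory and the set $L(u)$ of the parent $u$ of $v$. This costs $O(1)$ amortized
I/Os by Lemma~\ref{lmm:small}.

Start at the root, carrying the new point. Step to the child $v$ whose slab contains the carried
point, and add the point to $\pilot(v)$. If $v$ is internal and now has $B + 1$ points, take out
the lowest one and carry it on from $v$ in the same way. Otherwise, stop. The invariant is
preserved, because a node that passes a point down stays full, its lowest score does not decrease,
and the point passed down is lower than those it keeps. The cost is $O(h)$ amortized I/Os. A leaf
may end up with $B + 1$ points; rebalancing will deal with that.

\extraspacing {\bf Deletion.} A {\em pull} at a non-root node $v$ does nothing if $v$ is a leaf or
$L(v)$ is empty. Otherwise, it finds the highest point of $L(v)$ by Lemma~\ref{lmm:small} (with
$r = k = 1$ and $q = \real$), moves that point from the child $c$ holding it into $\pilot(v)$, and
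then performs a pull at $c$. A pull at level $i$ costs $O(i + 1)$ amortized I/Os.

\begin{lemma} \label{lmm:pull}
Suppose that the invariant holds at all proper descendants of $v$. Then a pull at $v$ moves the
highest point below $v$, if any, into $\pilot(v)$, and afterwards the invariant still holds at all
proper descendants of $v$.
\end{lemma}

\begin{proof}
We use induction on the level; leaves are trivial. By the invariant at the children of $v$, every
point below a child is lower than some point of $L(v)$. So if there is any point below $v$, the
highest one is in $L(v)$, and the pull takes it from its holder $c$. If nothing is below $c$, the
invariant at $c$ is vacuous. Otherwise $c$ was full, and by induction it receives the highest
point below it. It is then full again, and its points are higher than those left below it.
Induction also covers the proper descendants of $c$, and the other subtrees are untouched.
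\end{proof}

To delete $e$, follow the slabs containing $e$ from the root to the node $v$ that holds it. Remove
$e$ and perform one pull at $v$. By Lemma~\ref{lmm:pull}, this restores the invariant in the
subtree of $v$. The proper ancestors of $v$ keep their pilot sets and gain no points below them,
so the invariant holds there too. The cost is $O(h)$ amortized I/Os.

\extraspacing {\bf Rebalancing.} Nodes are split but never merged. A leaf with $B + 1$ points is
split at the median coordinate into two leaves with at most $\lceil (B+1)/2 \rceil$ points each.
Going up the insertion path, an internal node that reaches $2f$ children is split into two nodes
with $f$ children each, and its pilot set (if it has one) is divided according to the two new
slabs. If the node was the root, a new root is placed above the halves. We build the directories
and small-set structures of the new nodes, and update the parent's directory, in $O(B)$ I/Os.

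The pilot points of each internal half are still higher than all points below it, but the half
may not be full. We pull at it until it is full or nothing is below it. By Lemma~\ref{lmm:pull},
at most $B$ pulls restore the invariant. Thus a split at level $i$ costs $O(B(i+1))$ amortized
I/Os.

Suppose that we start from a root with one empty leaf, and perform $N$ insertions mixed with any
deletions. A leaf must gain at least $B/2$ points between its creation and its split. Each
insertion gives at most one point to a leaf, and pulls give none. So there are at most $2N/B$ leaf
splits. An internal node is created with at most $f$ children, so it splits only after at least
$f$ splits among its children. By induction, the number of splits at level $i$ is at most
$2N/(Bf^i)$. Consequently $h = O(\lg_B N)$, the tree has $O(1 + N/B)$ nodes, and all the splits
together cost
\[
\sum_{i \ge 0} \frac{2N}{Bf^i} \cdot O(B(i+1)) = O(N)
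\]
I/Os. The space is $O(1)$ blocks per node plus $\sum_u O(|L(u)|/B)$, which is $O(1 + N/B)$.

\extraspacing {\bf Global Rebuilding.} Let $n_0$ be the size of $S$ at the latest rebuilding.
After $\max\{1, \lceil n_0/2 \rceil\}$ further updates, we rebuild again by inserting the current
points into an empty tree. This keeps $N = \Theta(n)$, and its cost of $O(n \lg_B n)$ I/Os adds
$O(\lg_B n)$ to the amortized cost of each of those updates. Hence $h = O(\lg_B n)$ and the space
is $O(n/B)$ at all times, which proves Theorem~\ref{thm:main}.

\section{Solving the Small-Set Problem} \label{sec:small}

It remains to prove Lemma~\ref{lmm:small}.

\subsection{A Static Structure} \label{sec:small-static}

We sweep the points of $L$ from highest to lowest, while maintaining a partition of $\real$ into
intervals called {\em cells}. At first the only cell is $\real$. When sweeping a point $e$ brings
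the number of swept points in a cell to $2B$, we split that cell into two, with $B$ swept points
each. The split is recorded as a {\em cut}. Its {\em position} is the coordinate of the leftmost
swept point in the right half, which is where that half begins, and its {\em height} is
$\score(e)$. Different cuts have different heights.

For every cell that ever exists, we store a {\em page} with the $2B$ highest points of $L$ in the
cell (all of them, if there are fewer). A {\em catalog} lists the cuts, the cells, and the
addresses of the pages.

For $\tau \in \real \cup \{-\infty\}$, the {\em $\tau$-cells} are the cells in existence once
exactly the points of score at least $\tau$ have been swept. They are the pieces into which the
cuts of height at least $\tau$ divide $\real$, so they can be read off the catalog. A cell other
than $\real$ starts with $B$ swept points, and any cell is split as soon as it has $2B$. This
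gives:

\begin{observation} \label{obs:cell}
All points of score at least $\tau$ in a $\tau$-cell are in its page. Unless the cell is $\real$,
there are at least $B$ of them.
\end{observation}

Taking $\tau = -\infty$ shows that there are at most $|L|/B \le 2f$ cuts. Hence the pages occupy
$O(1 + |L|/B)$ blocks, and the catalog $O(1)$ blocks.

We can build the structure without sorting. The page of a cell is found by one scan of $L$ that
keeps the $2B$ highest points of the cell in memory. The cell is split exactly when its page has
$2B$ points, and then the page determines the cut. Starting from $\real$, we process $O(f)$ cells
at $O(f)$ I/Os each, for a total of $O(B)$ I/Os.

\subsection{Supporting Updates} \label{sec:small-update}

We keep the static structure on a stored {\em snapshot} of $L$, and append later updates to a {\em
log} of $O(1)$ blocks. When the log has $B$ entries, we apply them to the snapshot in one scan,
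rebuild the static structure, and empty the log. This takes $O(B)$ I/Os, or $O(1)$ per logged
update. The snapshot always differs from $L$ by fewer than $B$ points, so the space remains
$O(1 + |L|/B)$.

\subsection{Answering a Query} \label{sec:small-query}

Set $s = \lceil k/B \rceil + 2r$. Read the $r$ catalogs and write down the heights of all cuts
positioned in $q$. Let $\tau$ be the $s$-th largest of these heights, counted with multiplicity,
or $-\infty$ if there are fewer than $s$. There are $O(rf)$ heights, so Fact~\ref{fact:select}
finds $\tau$ in $O(r)$ I/Os.

Let $c_i$ be the number of cuts in the structure of $L_i$ that are positioned in $q$ and have
height at least $\tau$. Each structure has at most one cut of height exactly $\tau$, so
$\sum_i c_i < s + r$. In the structure of $L_i$, at most $c_i + 1$ of the $\tau$-cells meet $q$.
Read their pages and correct the contents according to the log. By Observation~\ref{obs:cell},
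doing this for all $i$ and filtering yields the set
\[
C = \{\, e \in (L_1 \cup \cdots \cup L_r) \cap q \;:\; \score(e) \ge \tau \,\}
\]
in $O(s)$ I/Os. In particular, $|C| = O(sB)$. We report the $k$ highest points of $C$ (all of $C$
if $|C| < k$) by Fact~\ref{fact:select}. The total cost is $O(s) = O(r + k/B)$ I/Os.

If $\tau = -\infty$, then $C$ contains every point of the union in $q$, and the output is correct.
Otherwise $\sum_i c_i \ge s$. In the structure of $L_i$, at least $c_i - 1$ of the $\tau$-cells
lie between two cuts positioned in $q$, and hence inside $q$. By Observation~\ref{obs:cell}, each
of them contains at least $B$ snapshot points of score at least $\tau$. The log removes fewer than
$B$ points from the snapshot. Therefore
\[
|C| \;\ge\; \sum_{i=1}^r (c_i - 2) B \;\ge\; (s - 2r) B \;\ge\; k.
\]
Every point of the union in $q$ that is missing from $C$ is lower than all of $C$, so the output
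is again correct. This proves Lemma~\ref{lmm:small}.

\end{document}
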